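\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title{Weakly Fatou norms and renormings of $C[0,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Elliott's theorem that there is a weakly Fatou Banach
lattice on which no equivalent lattice norm is Fatou. The example is a
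$c_0$-sum of explicit renormings of $C[0,1]$, and its weak Fatou constant can be
taken arbitrarily close to $1$. The main estimate follows from a single
compactness argument.
\end{abstract}

\maketitle

\section{Introduction}

Recall that, for an increasing net in a vector lattice $X$, the notation
$x_\alpha\uparrow x$ means that $x$ is the least upper bound of the net in $X$.
Given $K\ge1$, a lattice norm on $X$ is \emph{weakly Fatou with constant $K$} if
\[
0\le x_\alpha\uparrow x
\quad\Longrightarrow\quad
\norm{x}\le K\sup_\alpha\norm{x_\alpha}.
\]
It is \emph{weakly Fatou} if this holds for some $K$, and \emph{Fatou} if it
holds for $K=1$. The first of these two properties is stable under equivalent
lattice renormings, while the second is not. This leads to the following problem
of D.~Fremlin.

\begin{question}[\cite{Fremlin}, Problem AB]
Must a vector lattice with a weakly Fatou norm carry an equivalent Fatou norm?
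\end{question}

The answer is negative, and is due to M.~Elliott \cite{Elliott}. According to
\cite{Fremlin}, his unpublished preprint contains both a separable and an order
complete counterexample. A publicly available proof was recently given by
Avil\'es, Taylor and Tradacete \cite[Theorem 3.1]{ATT}, who simplified Elliott's
ideas and verified the result in Lean. Our knowledge of \cite{Elliott} comes
from these two sources.

The problem can be phrased in terms of order adherence. A norm is weakly Fatou
when the order adherence of its unit ball is norm bounded, whereas it is
equivalent to a Fatou norm when the whole order closure of the ball is norm
bounded; see \cite[Section 3]{Bilokopytov}. Accordingly, the construction in
\cite{ATT} produces unit balls that grow by a factor of $2$ in each of $n$
successive adherences. It starts with functions indexed by a tree of height $n$,
each of which is the increasing supremum of its children, and measures a
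function by the cheapest positive combination of tree functions lying above it.
The hard part is the weak Fatou estimate, because along an increasing net the
coefficients of these combinations may escape to infinity in the tree. In
\cite{ATT} this is handled by a reduction to sequences, a decomposition into
bands, a trimming procedure, several extractions of subsequences and a
disjointness lemma.

In Section~\ref{sec:main} we choose the tree functions so that none of these
steps is needed. We work in $C[0,1]$ and arrange that, at each rational point,
\emph{only finitely many nodes have a child that does not vanish there}. Once
the coefficients of siblings are added together, domination at a rational point
is an inequality in finitely many variables. It therefore survives
coordinatewise limits, and compactness gives the estimate for arbitrary nets.
The covering lemma used in \cite{ATT} to compute norms is replaced by evaluation
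at one point. In Section~\ref{sec:complete} we deduce an order complete example.

The tree, the form of the norm, the transfer of coefficients from children to
parents and the final $c_0$-sum are all taken from \cite{ATT}, where the
underlying ideas are credited to Elliott. Cutting functions down near larger and
larger finite sets of rationals is a classical device, familiar from the failure
of the Egoroff property in $C[0,1]$; see \cite[Chapter 10]{LZ} for this
property. Our contribution is to combine the two so that the compactness
argument applies. No result of \cite{ATT} or \cite{Elliott} is used in the
proofs.

\section{A short solution to Fremlin's problem}\label{sec:main}

This section is devoted to the following form of \cite[Theorem 3.1]{ATT}.

\begin{theorem}\label{thm:main}
For every $K>1$ there is a separable Banach lattice whose norm is weakly Fatou
with constant $K$ and which has no equivalent Fatou lattice norm.
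\end{theorem}

Fix $K>1$. For each $n\in\N=\{1,2,\dots\}$ we will define an equivalent lattice
norm $p_n$ on $C[0,1]$, with $p_n(\one)=1$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $p_n$ is weakly Fatou with constant $K$;
\item every Fatou norm $\sigma\le p_n$ satisfies $\sigma(\one)\le K^{-n}$.
\end{enumerate}
The required space will be the $c_0$-sum of these renormings.

We first define the tree functions. For a finite sequence $t$ of positive
integers, let $|t|$ be its length, $\Sigma t$ the sum of its entries, and
$t^\frown m$ the sequence obtained by appending $m\in\N$. The empty sequence
$\varnothing$ has length and sum $0$. Enumerate the rationals of $[0,1]$ as
$q_0,q_1,q_2,\dots$ and put
\[
Z_t:=\{q_0,\dots,q_{\Sigma t}\}.
\]
Only finitely many $t$ have $\Sigma t<i$, so
\begin{equation}\label{eq:cofinite}
\text{each $q_i$ belongs to $Z_t$ for all but finitely many $t$.}
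\end{equation}
Define $u_t\in C[0,1]$ recursively by
\[
u_\varnothing:=\one,
\qquad
u_{t^\frown m}(x):=\min\bigl\{K u_t(x),\ m\dist(x,Z_t)\bigr\}.
\]

\begin{lemma}\label{lem:tree}
For every $t$ we have $0\le u_t\le K^{|t|}\one$. The functions $u_{t^\frown m}$
vanish on $Z_t$, and $u_{t^\frown m}\uparrow Ku_t$ in $C[0,1]$ as $m\to\infty$.
\end{lemma}

\begin{proof}
The bounds follow by induction on $|t|$, and the vanishing is part of the
definition. The sequence $(u_{t^\frown m})_m$ is increasing, lies below $Ku_t$,
and converges to $Ku_t$ at every point outside the finite set $Z_t$. A
continuous upper bound of the sequence thus dominates $Ku_t$ on a dense set, and
hence everywhere.
\end{proof}

Now let $G_n:=\{t:|t|\le n\}$, and for $f\in C[0,1]$ set
\[
p_n(f):=\inf\Bigl\{\sum_{t\in G_n}a_t\ :\ a\in\ell_1(G_n)_+,\ \
|f|\le\sum_{t\in G_n}a_tu_t\Bigr\}.
\]
Since $0\le u_t\le K^n\one$ for $t\in G_n$, the series $\sum_t a_tu_t$ converges
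uniformly.

\begin{lemma}\label{lem:norm}
The function $p_n$ is a lattice norm on $C[0,1]$, and
\[
K^{-n}\norm{f}_\infty\le p_n(f)\le\norm{f}_\infty .
\]
Moreover, $p_n(\one)=1$ and $p_n(u_t)\le1$ for all $t\in G_n$.
\end{lemma}

\begin{proof}
The two inequalities come from $u_t\le K^n\one$ and $u_\varnothing=\one$,
respectively. Coefficient families can be added and multiplied by positive
scalars, so $p_n$ is a norm. It is monotone in $|f|$, and $p_n(u_t)\le1$, by
definition. Finally, $u_t(q_0)=0$ for all $t\ne\varnothing$. Evaluating an
inequality $\one\le\sum_ta_tu_t$ at $q_0$ therefore gives $a_\varnothing\ge1$,
so $p_n(\one)=1$.
\end{proof}

The next proposition is the main step, and establishes (i).

\begin{proposition}\label{prop:weak}
Let $(f_\alpha)$ be an increasing net in $C[0,1]_+$ with $p_n(f_\alpha)<1$ for
all $\alpha$. Then $(f_\alpha)$ has an upper bound $h\in C[0,1]$ with
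$p_n(h)\le K$. In particular, $p_n$ is weakly Fatou with constant $K$.
\end{proposition}

\begin{proof}
Let $\pi\colon G_n\to G_n$ be given by $\pi(t^\frown m):=t$ and
$\pi(\varnothing):=\varnothing$. Consider the (possibly discontinuous) functions
\[
v_\varnothing:=K\one,
\qquad
v_t:=Ku_t\,\chi_{[0,1]\setminus Z_t}\quad(t\in G_n,\ t\ne\varnothing).
\]
By Lemma~\ref{lem:tree}, we have the pointwise inequalities
\begin{equation}\label{eq:sandwich}
u_t\le v_{\pi(t)}
\qquad\text{and}\qquad
v_t\le Ku_t
\qquad(t\in G_n).
\end{equation}
The set $\Delta:=\{b\in[0,1]^{G_n}:\sum_tb_t\le1\}$ is compact in the product
topology, since it is defined by the closed conditions $\sum_{t\in F}b_t\le1$
for finite $F\subseteq G_n$. For each $\alpha$, put
\[
\Delta_\alpha:=\Bigl\{b\in\Delta\ :\
f_\alpha(q_i)\le\sum_{t\in G_n}b_tv_t(q_i)\ \text{ for all }i\ge0\Bigr\}.
\]
By \eqref{eq:cofinite}, for fixed $i$ only finitely many of the numbers
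$v_t(q_i)$ are non-zero. Hence $\Delta_\alpha$ is closed. It is also non-empty.
Indeed, as $p_n(f_\alpha)<1$, there is $a\in\Delta$ with
$f_\alpha\le\sum_sa_su_s$, and the first inequality in \eqref{eq:sandwich} shows
that $b_t:=\sum_{\pi(s)=t}a_s$ defines a point of $\Delta_\alpha$.

The sets $\Delta_\alpha$ decrease as $\alpha$ increases, so by compactness they
have a common point $b$. Let
\[
h:=K\sum_{t\in G_n}b_tu_t\in C[0,1].
\]
Then $p_n(h)\le K$. The second inequality in \eqref{eq:sandwich} gives
$f_\alpha(q_i)\le h(q_i)$ for all $\alpha$ and $i$, and therefore
$f_\alpha\le h$ by continuity.

For the last assertion, let $0\le g_\alpha\uparrow g$ and
$r>\sup_\alpha p_n(g_\alpha)$. Applying the above to $f_\alpha=g_\alpha/r$, we
get $g\le rh$, and so $p_n(g)\le Kr$.
\end{proof}

Property (ii) is obtained by going through the tree one level at a time.

\begin{proposition}\label{prop:fatou}
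If $\sigma$ is a Fatou lattice norm on $C[0,1]$ and $\sigma\le p_n$, then
$\sigma(\one)\le K^{-n}$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:tree} and the Fatou property give
$K\sigma(u_t)=\sup_m\sigma(u_{t^\frown m})$ for every $t$. Using this $n$ times,
starting from $u_\varnothing=\one$, we find that
\[
K^n\sigma(\one)=\sup_{|t|=n}\sigma(u_t)\le\sup_{|t|=n}p_n(u_t)\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:norm}, each $X_n:=(C[0,1],p_n)$ is a separable Banach lattice.
Hence so is their $c_0$-sum $X$, with the coordinatewise order and the norm
$\norm{x}:=\sup_np_n(x(n))$.

Suppose that $0\le x_\alpha\uparrow x$ in $X$. Then
$x_\alpha(n)\uparrow x(n)$ in $X_n$ for every $n$, since replacing $x(n)$ by any
upper bound of $(x_\alpha(n))_\alpha$ yields an upper bound of $(x_\alpha)$. By
Proposition~\ref{prop:weak},
\[
\norm{x}\le K\sup_n\sup_\alpha p_n(x_\alpha(n))=K\sup_\alpha\norm{x_\alpha},
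\]
so $X$ is weakly Fatou with constant $K$.

Suppose now that $\sigma$ is an equivalent Fatou lattice norm on $X$. After
scaling, $c\norm{\cdot}\le\sigma\le\norm{\cdot}$ for some $c>0$. The coordinate
embedding $J_n\colon X_n\to X$ is a lattice isometry that preserves suprema, so
$\sigma\circ J_n$ is a Fatou lattice norm on $C[0,1]$ dominated by $p_n$. By
Lemma~\ref{lem:norm} and Proposition~\ref{prop:fatou},
\[
c=c\,p_n(\one)\le\sigma(J_n\one)\le K^{-n}
\]
for every $n$, which is impossible.
\end{proof}

\section{An order complete example}\label{sec:complete}

Proposition~\ref{prop:weak} produces an upper bound without assuming that the
net has a supremum. This allows us to recover Elliott's second example as well.
We use the following standard facts \cite{AB}. The order completion $E$ of
$C[0,1]$ is an order complete vector lattice with strong unit $\one$, and it is
complete in the order unit norm
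$\norm{y}_\infty:=\inf\{r\ge0:|y|\le r\one\}$. Every $y\in E_+$ is the supremum
of $\{f\in C[0,1]:0\le f\le y\}$, and the inclusion of $C[0,1]$ in $E$ preserves
suprema.

\begin{corollary}
For every $K>1$ there is an order complete Banach lattice whose norm is weakly
Fatou with constant $K$ and which has no equivalent Fatou lattice norm.
\end{corollary}

\begin{proof}
Extend $p_n$ to $E$ by
\[
\widehat p_n(y):=\inf\{p_n(f):f\in C[0,1],\ |y|\le f\}.
\]
Lemma~\ref{lem:norm} gives
$K^{-n}\norm{y}_\infty\le\widehat p_n(y)\le\norm{y}_\infty$, so
$(E,\widehat p_n)$ is a Banach lattice. Let $0\le y_\alpha\uparrow y$ in $E$
with $\widehat p_n(y_\alpha)<1$ for all $\alpha$. The set
\[
\{f\in C[0,1]:0\le f\le y_\alpha\text{ for some }\alpha\}
\]
is upward directed, and $p_n<1$ on it. By Proposition~\ref{prop:weak}, it has an
upper bound $h\in C[0,1]$ with $p_n(h)\le K$. Then $y_\alpha\le h$ for all
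$\alpha$, whence $y\le h$ and $\widehat p_n(y)\le K$. Thus $\widehat p_n$ is
weakly Fatou with constant $K$.

The $c_0$-sum of the spaces $(E,\widehat p_n)$ is order complete. As in the
proof of Theorem~\ref{thm:main}, it is weakly Fatou with constant $K$. It
contains the space $X$ of that theorem isometrically as a sublattice, and the
inclusion preserves suprema. An equivalent Fatou norm on it would therefore
restrict to one on $X$, and no such norm exists.
\end{proof}

\end{document}
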